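\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uH}{\underline{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Kazhdan-Lusztig theory for generalized Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modules which are parabolically induced from simple modules.
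For a semi-simple Lie algebra of any type and a regular integral central
character, we determine all composition multiplicities of generalized
Verma modules induced from simple holonomic modules. They are given by
the canonical basis of a Hecke module built from the action of projective
functors on the inducing module. For an arbitrary simple inducing module
and an arbitrary central character we determine the rough structure of
the induced module, also over Kac-Moody algebras. The latter extends
the type $A$ theorem of Mazorchuk and Stroppel which led to the notion
of a cell $2$-representation.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Let $\fp$ be a parabolic subalgebra of a semi-simple complex Lie algebra
$\fg$ and $\fl$ its Levi factor. Every simple $\fl$-module $V$ gives
rise to the {\em generalized Verma module}
$\Delta(V)=U(\fg)\otimes_{U(\fp)}V$, which has a simple top $L(V)$.
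The basic problem about these modules is to find the multiplicities
$[\Delta(V):L(V')]$. If $V$ is a highest weight module, the answer follows
from the Kazhdan-Lusztig conjecture, see \cite{KL,BB1,BK}. For Whittaker
modules it is given in \cite{MiSo,Ba,Ro}. In general, however, simple
$\fl$-modules are not classified, and Stafford showed in \cite{St} that
tensoring one of them with a finite dimensional module can produce a
module of infinite length.

For this reason the general theory has concentrated on the {\em rough
structure} of $\Delta(V)$. This consists of the multiplicities of those
$L(V')$ for which the primitive quotients of $U(\fl)$ defined by $V$ and
$V'$ have the same Gelfand-Kirillov dimension. It was found in \cite{KM}
for modules $V$ with minimal annihilator, and in \cite{MS} for arbitrary
$V$ in type $A$. The key step in \cite{MS} is the uniqueness of
categorifications of cell modules in type $A$. That statement was the
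starting point for the theory of cell $2$-representations in \cite{MM}.
It fails in other types, and simple $2$-representations of projective
functors have since been classified in \cite{MMMTZ}. The action of
projective functors on holonomic modules is studied in \cite{MMM}. To our
knowledge, the original problem has remained open in both of its
directions: the rough structure outside type $A$, and the full
composition series outside special families of inducing modules.

In this article we address both. The answer cannot be expressed through
the annihilator of $V$ alone, even for the rough structure
(Subsection~\ref{s6.3}). What is needed is the way in which projective
functors act on $V$. Our main result is the following, see
Theorem~\ref{thmkl} for the precise statement.

\begin{theorem}\label{thmA}
Let $\fg$ be semi-simple and consider a regular integral central
character. Wall-crossing functors turn the simple holonomic
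$\fl$-modules into the vertices of a $W$-graph for the Weyl group of
$\fl$. For simple holonomic $V$, the class of $L(V)$ is expressed through
the classes of generalized Verma modules by the canonical basis of the
Hecke module induced from this graph. This determines all composition
multiplicities of $\Delta(V)$.
\end{theorem}

Here a module is called holonomic if its Beilinson-Bernstein localization
is holonomic. This class contains highest weight modules, Whittaker
modules, Harish-Chandra modules of symmetric pairs and all simple
$\mathfrak{sl}_2$-modules. No equivariance or regularity of singularities
is assumed. Our second result, Theorem~\ref{thmrough}, puts no condition
on $V$ or on the central character.

\begin{theorem}\label{thmB}
Let $V$ be any simple $\fl$-module. Every rough multiplicity of
$\Delta(V)$ is given by a formula
\begin{displaymath}
[\Delta(V):L(V')]=\sum_{\mu}\,[\Delta(L_{\fl}(\mu_0)):L(\mu)]\,
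[\cB_{\mu}\otimes_{U(\fl)}V:V'].
\end{displaymath}
Here the $\cB_\mu$ are simple Harish-Chandra bimodules for $\fl$, and the
highest weight $\mu_0$ depends only on the annihilator of $V$. The same
formula holds for Kac-Moody algebras and Levi subalgebras of finite type.
\end{theorem}

For semi-simple $\fg$ the first factor is computed by Kazhdan-Lusztig
polynomials, and the second one involves only $\fl$. The limits of these
results are as follows. We prove Theorem~\ref{thmA} only for regular
integral central characters, and the proof depends on holonomicity.
In all other cases we obtain only the multiplicities covered by
Theorem~\ref{thmB}.

Section~\ref{s2} contains the setup. In Section~\ref{s3} we prove
Theorem~\ref{thmB}. Harish-Chandra bimodules are used in this context
already in \cite{MiSo,KM,MS}. We replace the uniqueness theorem of
\cite{MS} by a flatness property of these bimodules which holds in all
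types. In Section~\ref{s4} we construct the $W$-graph, and in
Section~\ref{s5} we prove Theorem~\ref{thmA}. The argument follows the
pattern of \cite{LV} and rests on the decomposition theorem of Mochizuki
\cite{Mo}, which was applied to Whittaker modules by Romanov in \cite{Ro}.
The canonical basis of an induced $W$-graph is due to Howlett and Yin
\cite{HY}, see also \cite{Ge}. The use of hyperbolic localization in
Lemma~\ref{lemker} is taken from Grojnowski and Haiman \cite{GH}; see
\cite{MSr} for related results on category $\mathcal{O}$. We finish with
examples in Section~\ref{s6}.

\section{Setup}\label{s2}

\subsection{Induced modules}\label{s2.1}

We work over $\mathbb{C}$. In Sections~\ref{s2} and \ref{s3} we let
$\fg=\bigoplus_{i\in\mathbb{Z}}\fg_i$ be a graded Lie algebra such that
\begin{enumerate}[(I)]
\item every $\fg_i$ is finite dimensional;
\item $\fl=\fg_0$ is reductive and acts semi-simply on every $\fg_i$;
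\item there is $\xi\in\fl$ with $[\xi,x]=ix$ for all $x\in\fg_i$.
\end{enumerate}
Set $\fp=\fg_{\geq0}$, $\fp_-=\fg_{\leq0}$ and $U=U(\fl)$. This covers
parabolic subalgebras of semi-simple Lie algebras and parabolic
subalgebras of finite type in Kac-Moody algebras. The letter $F$ always
stands for a finite dimensional semi-simple $\fl$-module.

In these two sections, every $\fg$-module is a direct sum of
$\xi$-eigenspaces with eigenvalues in a set of the form
$c-\mathbb{Z}_{\geq0}$. We call these eigenspaces {\em levels}.
They are $\fl$-modules.

Let $N$ be an $\fl$-module on which $\xi$ acts as a scalar, for example a
simple one. Set $\Delta(N)=U(\fg)\otimes_{U(\fp)}N$ and let $\nabla(N)$
be the sum of all $\xi$-eigenspaces in $\Hom_{U(\fp_-)}(U(\fg),N)$.
By the PBW theorem, each level of either module has the form $F\otimes N$
with $F$ independent of $N$, and the top level is $N$. Every nonzero
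submodule of $\nabla(N)$ meets $N$. Denote by $L(N)$ the image of the
canonical map $\Delta(N)\to\nabla(N)$, that is, the submodule of
$\nabla(N)$ generated by $N$. The functor $L$ preserves monomorphisms and
epimorphisms. If $V$ is simple, then $L(V)$ is the simple top of
$\Delta(V)$, and $V$ is recovered from $L(V)$ as the top level.

These constructions are functorial, so they apply to a $U$-bimodule $\cB$
on which $\xi$ acts on the left as a scalar. We have
$\Delta(\cB)\otimes_UN=\Delta(\cB\otimes_UN)$, and similarly for $\nabla$.

For a simple module $S$, the {\em multiplicity}
$[M:S]\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ is the supremum, over all
finite filtrations of $M$, of the number of subquotients isomorphic to
$S$. By the Schreier refinement theorem it is additive on short exact
sequences.

\subsection{Harish-Chandra bimodules}\label{s2.2}

We write $d$ for the Gelfand-Kirillov dimension. A {\em Harish-Chandra
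bimodule} is a $U$-bimodule of finite length which is, under the adjoint
action of $\fl$, a direct sum of finite dimensional simple modules. It is
finitely generated on either side. Fix a Borel subalgebra of $\fl$, let
$M_{\fl}(\mu)$ and $L_{\fl}(\mu)$ be the Verma module and the simple
module of highest weight $\mu$, and set $L(\mu)=L(L_{\fl}(\mu))$. We use
the following facts from \cite{BG} and \cite[Chapters~6, 7 and 10]{Ja}.

\begin{enumerate}[(H1)]
\item If $\cB$ is a finitely generated bimodule with an adjoint action as
above, then $d(\cB)=d(U/K)$, where $K$ is either the left or the right
annihilator of $\cB$.
\item Both annihilators of a simple Harish-Chandra bimodule are primitive
ideals. If $J$ is primitive, then $U/J$ is a Harish-Chandra bimodule and
has a smallest nonzero ideal. Harish-Chandra bimodules are stable under
$F\otimes{}_-$.
\item Let $\lambda$ be dominant, in the sense that $M_{\fl}(\lambda)$ is
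projective in the category $\mathcal{O}(\fl)$. For $Q\in\mathcal{O}(\fl)$
let $\mathbb{B}(Q)$ be the part of
$\Hom_{\mathbb{C}}(M_{\fl}(\lambda),Q)$ on which the adjoint action is
locally finite. Then $\mathbb{B}$ is an exact functor to Harish-Chandra
bimodules and commutes with $F\otimes{}_-$. Each
$\cB_\mu:=\mathbb{B}(L_{\fl}(\mu))$ is simple or zero. Every simple
Harish-Chandra bimodule whose right central character is that of
$M_{\fl}(\lambda)$ has this form.
\end{enumerate}

We also need the following facts from ring theory, see \cite{KrL,MR}.
A nonzero ideal $T$ of a prime left noetherian algebra $E$ contains a
regular element. Hence $d(E/T)<d(E)$ if $d(E)$ is finite. An algebra which
is a finitely generated module over a subalgebra has the same dimension
as this subalgebra. Over a prime quotient $A$ of $U$, a finitely generated
torsion module has dimension less than $d(A)$, and a finitely generated
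torsion free module embeds into a free module.

\section{The rough structure}\label{s3}

\subsection{Small modules}\label{s3.1}

Fix a simple $\fl$-module $V$. Set $J=\Ann_U(V)$ and $\delta=d(U/J)$.
An $\fl$-module is called {\em small} if it is annihilated by an ideal $K$
with $d(U/K)<\delta$. Small modules form a Serre subcategory. It is stable
under $F\otimes{}_-$, as one sees by applying (H1) to $F\otimes U/K$.
A $\fg$-module is called {\em small} if all of its levels are. If $V'$ is
simple and not small, then $[M:L(V')]=0$ for every small $M$. The numbers
$[\Delta(V):L(V')]$ for such $V'$ form the rough structure of $\Delta(V)$.

In the next two subsections, $A$ is any primitive quotient of $U$ with
$d(A)=\delta$.

\subsection{Flatness up to small modules}\label{s3.2}

\begin{lemma}\label{lemflat}
Let $\cB$ be a Harish-Chandra bimodule on which the right action factors
through $A$. Then $\Tor_1^A(\cB,N)$ is small for every $A$-module $N$.
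\end{lemma}

\begin{proof}
By the long exact sequence we may assume that $\cB$ is simple. Let $A'$ be
the quotient of $U$ by the left annihilator of $\cB$. It acts on
$\Tor_1^A(\cB,N)$, so we are done if $d(A')<\delta$. By (H1), the
remaining case is $d(A')=d(\cB)=\delta$.

The torsion part of the right $A$-module $\cB$ is a subbimodule of
dimension less than $\delta$ and hence vanishes. Thus $\cB$ embeds into a
free right $A$-module. Let $E\supset A'$ be the endomorphism algebra of
the right $A$-module $\cB$. Let $T\subset E$ be the ideal of all maps
which factor through a free right $A$-module of finite rank.

Take nonzero $e,e'\in E$. Choose $b,b'\in\cB$ and an $A$-linear map
$\varphi:\cB\to A$ such that $e(b)\neq0$ and $\varphi(e'(b'))\neq0$.
Since $A$ is prime and $\cB$ lies in a free module, we have
$e(b)\,a\,\varphi(e'(b'))\neq0$ for some $a\in A$. Then the map
$t:x\mapsto b\,a\,\varphi(x)$ belongs to $T$ and $ete'\neq0$. Therefore
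$E$ is prime and $T\neq0$.

Evaluation at a finite set of generators of the right module $\cB$ embeds
$E$ into a finite sum of copies of $\cB$, as a left $A'$-module. So $E$ is
finitely generated over $A'$. It is thus left noetherian of dimension
$\delta$, and $d(E/T)<\delta$. Consequently $A'$ does not embed into
$E/T$, that is, $T\cap A'\neq0$. As $A'$ is prime, we get
$d(A'/(T\cap A'))<\delta$. Finally, elements of $T$ act as zero on
$\Tor_1^A(\cB,N)$, because they factor through free modules.
\end{proof}

\subsection{The functor $L$}\label{s3.3}

A {\em relative bimodule} over $A$ is a $\fg$-$A$-bimodule whose levels
are Harish-Chandra bimodules.

\begin{lemma}\label{lemL}
Let $N$ be an $A$-module and $V'$ a simple $\fl$-module which is not small.
\begin{enumerate}[$($a$)$]
\item\label{lemL.1} If $Z'\subset Z$ are relative bimodules over $A$, then
the kernel of the map $Z'\otimes_AN\to Z\otimes_AN$ is small. In
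particular, $[Z\otimes_AN:L(V')]$ is additive on short exact sequences in
the variable $Z$.
\item\label{lemL.2} Let $\cB$ be as in Lemma~\ref{lemflat}, with $\xi$
acting on the left as a scalar. There is a natural surjection
$L(\cB)\otimes_AN\tto L(\cB\otimes_AN)$ with small kernel.
\item\label{lemL.3} We have $[L(N):L(V')]=[N:V']$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel in \eqref{lemL.1} is a quotient of $\Tor_1^A(Z/Z',N)$. Each
level of the latter is small by Lemma~\ref{lemflat}. To prove
\eqref{lemL.2}, tensor the maps
$\Delta(\cB)\tto L(\cB)\hookrightarrow\nabla(\cB)$ with $N$. The first map
stays surjective and the composition becomes the canonical map for
$\cB\otimes_AN$. So the second map has image $L(\cB\otimes_AN)$, and its
kernel is small by \eqref{lemL.1}.

Let us prove \eqref{lemL.3}. For a submodule $N_0\subset N$ consider the
complex
\begin{equation}\label{eq1}
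L(N_0)\hookrightarrow L(N)\tto L(N/N_0).
\end{equation}
By \eqref{lemL.2} for $\cB=A$, it is the quotient of the exact sequence
\begin{displaymath}
L(A)\otimes_AN_0\to L(A)\otimes_AN\tto L(A)\otimes_A(N/N_0)
\end{displaymath}
by a subcomplex with small terms. Hence the homology of \eqref{eq1} in the
middle is small.

Now let $K\subset L(N)$ be a submodule and $K_0=K\cap N$ its top level.
Then $K$ contains $L(K_0)$. The image of $K$ in $L(N/K_0)$ meets the top
level trivially and therefore vanishes. So $K/L(K_0)$ is small by the
previous paragraph.

Assume that $K'\subset K$ and $K/K'\cong L(V')$. If $K'_0=K_0$, then
$K/K'$ is a quotient of $K/L(K_0)$ and is small, which is impossible.
Hence $K_0/K'_0$ is nonzero. It is then the top level of $K/K'$ and is
isomorphic to $V'$. This gives $[L(N):L(V')]\leq[N:V']$. Conversely, a
subquotient $N_1/N_2\cong V'$ of $N$ gives a surjection
$L(N_1)/L(N_2)\tto L(V')$. This yields the opposite inequality.
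\end{proof}

\subsection{The multiplicity formula}\label{s3.4}

Choose a dominant $\lambda$ such that $M_{\fl}(\lambda)$ has the same
central character as $V$, and define the bimodules $\cB_\mu$ as in (H3).
By (H2) and (H3), the smallest nonzero ideal of $U/J$ is isomorphic to
$\cB_{\mu_0}$ for some weight $\mu_0$.

\begin{theorem}[Rough structure]\label{thmrough}
For every simple $\fl$-module $V'$ which is not small, we have
\begin{displaymath}
[\Delta(V):L(V')]=\sum_{\mu}\,[\Delta(L_{\fl}(\mu_0)):L(\mu)]\,
[\cB_{\mu}\otimes_{U}V:V'].
\end{displaymath}
The sum runs over the finitely many $\mu$ such that $L(\mu)$ occurs in
$\Delta(L_{\fl}(\mu_0))$ and $\xi$ acts on $V'$ as $\mu(\xi)$.
\end{theorem}

\begin{proof}
Set $A=U/J$. As $V$ is a simple faithful $A$-module, the multiplication
map $\cB_{\mu_0}\otimes_AV\to V$ is surjective. Its kernel is small by
Lemma~\ref{lemflat}. Applying $\Delta$, we obtain
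\begin{equation}\label{eq2}
[\Delta(V):L(V')]=[\Delta(\cB_{\mu_0})\otimes_AV:L(V')].
\end{equation}

Let $\xi$ act on $V'$ as $c$, and call a level {\em high} if its
eigenvalue lies in $c+\mathbb{Z}_{\geq0}$. All levels of
$Q=\Delta(L_{\fl}(\mu_0))$ belong to $\mathcal{O}(\fl)$. We claim that $Q$
has a finite filtration in which every subquotient is either some $L(\mu)$
or has no high levels. Indeed, if a subquotient of $Q$ has a high level,
then a simple submodule $L_{\fl}(\mu)$ of its top level generates a
$\fg$-submodule which maps onto $L(\mu)$. The claim follows by induction
on the length of the sum of all high levels. For $\mu(\xi)=c$, the module
$L(\mu)$ appears in this filtration $[Q:L(\mu)]$ times.

Apply $\mathbb{B}$ to each level of a subquotient of $Q$. The result is a
$\fg$-$U$-bimodule, with $\fg$ acting by composition. For any $\mu$, the
natural maps
\begin{displaymath}
\Delta(\cB_\mu)\to\mathbb{B}(\Delta(L_{\fl}(\mu)))\quad\text{ and }\quad
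\mathbb{B}(\nabla(L_{\fl}(\mu)))\to\nabla(\cB_\mu)
\end{displaymath}
are isomorphisms. Indeed, on each level they are the isomorphisms which
commute $\mathbb{B}$ with $F\otimes{}_-$. Since $\mathbb{B}$ is exact, it
follows that $\mathbb{B}(L(\mu))\cong L(\cB_\mu)$.

We thus get a finite filtration of $\Delta(\cB_{\mu_0})$ by relative
bimodules over $A$, in which each $L(\mu)$ is replaced by $L(\cB_\mu)$.
By Lemma~\ref{lemL}\eqref{lemL.1}, the right hand side of \eqref{eq2} is
the sum of the contributions of the subquotients. Those without high
levels contribute nothing. By Lemma~\ref{lemL}\eqref{lemL.2}, the
contribution of $L(\cB_\mu)$ is $[L(\cB_\mu\otimes_AV):L(V')]$.

It remains to show that this number equals $[\cB_\mu\otimes_AV:V']$.
If $\cB_\mu=0$ or $d(\cB_\mu)<\delta$, then both numbers vanish. Otherwise,
by (H1) and (H2), $\cB_\mu\otimes_AV$ is a module over a primitive quotient
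of $U$ of dimension $\delta$, and Lemma~\ref{lemL}\eqref{lemL.3} applies.
\end{proof}

\subsection{Simplicity}\label{s3.5}

Together with Duflo's theorem, the next statement reduces the simplicity
problem for $\Delta(V)$ to highest weight modules. For type $A$ compare
\cite{MS}.

\begin{corollary}\label{corsimple}
Whether $\Delta(V)$ is simple depends only on the annihilator of $V$.
\end{corollary}

\begin{proof}
Set $A=U/J$. We show that $\Delta(V)$ is simple if and only if the
canonical map $\sigma:\Delta(A)\to\nabla(A)$ is injective. Note that
$\Delta(V)$ is simple if and only if the kernel $K$ of $\sigma\otimes_AV$
vanishes.

Let $\sum f_i\otimes a_i\in F\otimes A$ be a nonzero element of the kernel
of $\sigma$. As $V$ is faithful, $\sum f_i\otimes a_iu$ is a nonzero
element of $K$ for some $u\in V$. Conversely, if $\sigma$ is injective,
then $K$ is small by Lemma~\ref{lemL}\eqref{lemL.1}. A nonzero level
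$N\subset F\otimes V$ of $K$ would give, by adjunction, a surjection from
the small module $F^*\otimes N$ onto $V$. Hence $K=0$.
\end{proof}

\section{The $W$-graph of holonomic modules}\label{s4}

\subsection{The principal block}\label{s4.1}

From now on $\fg$ is semi-simple and $\fp$ is a parabolic subalgebra
containing a fixed Borel subalgebra. Let $(W,S)$ be the Weyl group, with
length function $\ell$ and Bruhat order $\leq$. Let $W_I$, where
$I\subset S$, be the Weyl group of $\fl$, and ${}^IW$ the set of shortest
representatives for $W_I\backslash W$. Translation functors identify all
regular integral central characters, see \cite{BG}, so we consider only
the central character of the trivial module.

Set $\omega=-2\rho$. For $y\in{}^IW$, the weight $y\cdot\omega$ is regular
and antidominant for $\fl$. Let $\mathcal{C}_y$ be the category of
$\fl$-modules with the central character of $L_{\fl}(y\cdot\omega)$.
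Translation gives an equivalence $\mathcal{C}_e\to\mathcal{C}_y$, written
$V\mapsto V_y$. For simple $V\in\mathcal{C}_e$ set
\begin{displaymath}
\Delta(y,V)=\Delta(V_y),\qquad L(y,V)=L(V_y).
\end{displaymath}
Every generalized Verma module with trivial central character has this
form, and the modules $L(y,V)$ are pairwise non-isomorphic.

For $s\in S$ let $\theta_s$ be the wall-crossing functor which sends the
class of the Verma module $M(w\cdot\omega)$ to
$[M(w\cdot\omega)]+[M(ws\cdot\omega)]$. For $s\in I$ we use the same
symbol for the corresponding functor for $\fl$.

Let $\mathsf{H}$ be the Hecke algebra of $W$ over $\mathbb{Z}[v,v^{-1}]$,
with standard basis $H_w$ and quadratic relation $(H_s+v)(H_s-v^{-1})=0$.
Its Kazhdan-Lusztig basis is $\uH_w=\sum_xh_{x,w}H_x$, where $h_{w,w}=1$
and $h_{x,w}\in v\mathbb{Z}[v]$ for $x\neq w$. In particular,
$\uH_s=H_s+v$. Let $\mathsf{H}_I\subset\mathsf{H}$ be the Hecke algebra of
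$W_I$.

\subsection{Holonomic modules}\label{s4.2}

Let $G\supset P\supset B$ be connected groups corresponding to $\fg$, $\fp$
and the Borel subalgebra. Let $G_I$ be the Levi subgroup of $P$ and $N_I$
its unipotent radical. Set $X=G/B$ and $Y=P/B$, and let $i:Y\to X$ be the
inclusion. Then $Y$ is the flag variety of $G_I$.

By \cite{BB1}, the functor $\cM\mapsto\Gamma(X,\cM)$ is an equivalence
between $\mathcal{D}_X$-modules and $\fg$-modules with trivial central
character. Likewise,
\begin{equation}\label{eq3}
\cV\mapsto V=\det(\fg/\fp)\otimes\Gamma(Y,\cV)
\end{equation}
is an equivalence between $\mathcal{D}_Y$-modules and $\mathcal{C}_e$, and
higher cohomology vanishes in both cases. A module is called
{\em holonomic} if it corresponds to a holonomic $\mathcal{D}$-module. We
keep the convention that $\cV$ and $V$ are related by \eqref{eq3}.

For a smooth variety $Z$, let $D(Z)$ be the bounded derived category of
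algebraic $\mathcal{D}_Z$-modules with holonomic cohomology, see
\cite{HTT}. We denote the six operations as for constructible sheaves,
with modules playing the role of perverse sheaves. Constructible complexes
are viewed as objects of $D(Z)$ by the Riemann-Hilbert correspondence.

A complex is {\em semi-simple} if it is a finite direct sum of shifts of
simple modules. This property passes to direct summands. The split
Grothendieck group $\mathsf{M}(Z)$ of semi-simple complexes is a free
$\mathbb{Z}[v,v^{-1}]$-module on the simple holonomic modules, where
$\langle\cF[1]\rangle=v\langle\cF\rangle$. It has a bar involution which
fixes this basis and inverts $v$. The quotient
$K(Z)=\mathsf{M}(Z)/(v+1)\mathsf{M}(Z)$ is the usual Grothendieck group.

For $w\in W$, let $O_w\subset X\times X$ be the $G$-orbit of $(B,wB)$. Let
$\cK_w$ be the intersection cohomology complex of $\overline{O}_w$, shifted
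by $[-\dim X]$. For $\cF\in D(X)$ and $\cK\in D(X\times X)$ set
$\cF*\cK=\mathrm{pr}_{2*}(\mathrm{pr}_1^*\cF\otimes\cK)$. If $p_s$ is the
$\mathbb{P}^1$-fibration of $X$ attached to $s\in S$, then
$\cF*\cK_s=p_s^*p_{s*}\cF[1]$. We need three known results, which also
apply to $Y$ and $W_I$.

\begin{enumerate}[(D1)]
\item Direct images under morphisms of smooth projective varieties
preserve semi-simple complexes. This is the decomposition theorem of
\cite{Mo}.
\item Finite sums of shifts of the $\cK_w$ are closed under convolution.
Their split Grothendieck ring is $\mathsf{H}$, with $\cK_w$ corresponding
to $\uH_w$, and each $\cK_w$ is a summand of a convolution of some
$\cK_s$. The stalks of $\cK_w$ along $O_x$ satisfy
$\sum_k v^{-k}\dim\mathcal{H}^k(\cK_w)_{O_x}=v^{\ell(x)}h_{x,w}$.
See \cite{Sp}.
\item Let $\cM$ be holonomic and $M=\Gamma(X,\cM)$. Then $\theta_sM$ has
finite length, its composition factors are holonomic, and in $K(X)$ we
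have $[\theta_sM]=2[\cM]+[\cM*\cK_s]$. This is the description of coherent
continuation by intertwining functors, see \cite{BB2,BeG}.
\end{enumerate}

\subsection{The Hecke action}\label{s4.3}

\begin{proposition}\label{propgraph}
Convolution makes $\mathsf{M}(X)$ a right $\mathsf{H}$-module. For a simple
holonomic module $M$ and $s\in S$ we have
\begin{equation}\label{eq4}
M\,\uH_s=\begin{cases}(v+v^{-1})\,M,&\theta_sM=0;\\
\displaystyle\sum_{M'}[\theta_sM:M']\,M'-2M,&\theta_sM\neq0.\end{cases}
\end{equation}
In particular, the action is compatible with the bar involutions. The same
statements hold for $\mathsf{M}(Y)$ and $\mathsf{H}_I$.
\end{proposition}

\begin{proof}
The functor $p_s^*[1]$ sends simple modules to simple modules, because
$p_s$ is smooth with connected fibers. By (D1), ${}_-*\cK_s$ therefore
preserves semi-simple complexes. By (D2), so does every ${}_-*\cK_w$, and
we obtain an action of $\mathsf{H}$.

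Let $\cM$ be the localization of $M$. The semi-simple complex $p_{s*}\cM$
lives in degrees $-1$, $0$ and $1$. Suppose that it has a simple summand
$\mathcal{N}$ in degree $\pm1$. Adjunction then gives a nonzero map, in one
direction or the other, between the simple modules $\cM$ and
$p_s^*\mathcal{N}[1]$, so these are isomorphic. In this case
$\cM*\cK_s\cong\cM[1]\oplus\cM[-1]$, and $\theta_sM=0$ by (D3). If there
is no such summand, then $\cM*\cK_s$ is a module in degree zero. By (D3),
we then have $\theta_sM\neq0$ and the second line of \eqref{eq4} holds.
The elements $\uH_s$ generate $\mathsf{H}$, are bar invariant and act by
bar invariant matrices. This gives the compatibility.
\end{proof}

In the second case of \eqref{eq4}, the coefficients are non-negative and
all modules which appear are pull-backs along $p_s$, so they are killed by
$\theta_s$. Thus \eqref{eq4} defines a $W$-graph. Note that the formula
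itself involves only composition multiplicities.

\section{The Kazhdan-Lusztig formula}\label{s5}

\subsection{The induced Hecke module}\label{s5.1}

Consider $\mathsf{N}=\mathsf{M}(Y)\otimes_{\mathsf{H}_I}\mathsf{H}$. It has
the $\mathbb{Z}[v,v^{-1}]$-basis $V\otimes H_y$, where $y\in{}^IW$ and $V$
runs through the simple holonomic modules in $\mathcal{C}_e$. It also has
the involution $\overline{m\otimes h}=\overline{m}\otimes\overline{h}$.
The following is the precise form of Theorem~\ref{thmA}.

\begin{theorem}[Composition multiplicities]\label{thmkl}
Let $y\in{}^IW$ and let $V\in\mathcal{C}_e$ be simple and holonomic.
\begin{enumerate}[$($a$)$]
\item\label{thmkl.1} There is a unique bar invariant element of
$\mathsf{N}$ of the form
\begin{displaymath}
C_{y,V}=V\otimes H_y+\sum_{x<y}\sum_{V'}n^{x,V'}_{y,V}\;V'\otimes H_x,
\qquad n^{x,V'}_{y,V}\in v\mathbb{Z}[v].
\end{displaymath}
The polynomials $n^{x,V'}_{y,V}$ have non-negative coefficients.
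\item\label{thmkl.2} The module $\Delta(y,V)$ has finite length, and in the
Grothendieck group
\begin{displaymath}
[L(y,V)]=[\Delta(y,V)]+\sum_{x<y}\sum_{V'}n^{x,V'}_{y,V}(-1)\,
[\Delta(x,V')].
\end{displaymath}
\end{enumerate}
\end{theorem}

Here $x$ runs through ${}^IW$ and all sums are finite. Inverting this
unitriangular system gives all multiplicities of $\Delta(y,V)$. The element
$C_{y,V}$ is computed from $V\otimes\uH_y$ in the usual way, by subtracting
bar invariant multiples of the $C_{x,V'}$ with $x<y$. The only input is the
part of the graph \eqref{eq4} for $\fl$ which can be reached from $V$. The
proof occupies the rest of this section.

\subsection{Restriction to parabolic orbits}\label{s5.2}

For $y\in{}^IW$ let $j_y$ be the inclusion of $X_y=PyB/B$ into $X$. The
closure order on these orbits is the Bruhat order. Since
$G_I\cap yBy^{-1}=G_I\cap B$, there is a morphism
\begin{displaymath}
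\pi_y:X_y\to Y,\qquad ugyB\mapsto gB\quad(u\in N_I,\ g\in G_I).
\end{displaymath}
It is a locally trivial fibration with affine spaces of dimension $\ell(y)$
as fibers. Hence $\pi_y^*[\ell(y)]$ is exact, fully faithful and preserves
simple modules. Let $O^I_z$ and $\cK^I_z$, for $z\in W_I$, be the analogues
of $O_w$ and $\cK_w$ on $Y\times Y$.

\begin{lemma}\label{lemker}
Let $w\in W$ and $y\in{}^IW$. The restriction of $\cK_w$ to $Y\times X_y$
has the form $(1\times\pi_y)^*\cK_w^y[\ell(y)]$. Here $\cK_w^y$ is a finite
direct sum of shifts of the $\cK^I_z$, and its class in $\mathsf{H}_I$ is
$\sum_{z\in W_I}h_{zy,w}H_z$.
\end{lemma}

\begin{proof}
The relative position of $gB$ and $ug'yB$ is $zy$ if and only if
$(gB,g'B)\in O^I_z$. Thus the $G$-orbits cut out on $Y\times X_y$ the
preimages of the $O^I_z$. The cohomology sheaves of $\cK_w$ are constant on
these preimages, and the fibers of $1\times\pi_y$ are affine spaces. So the
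restriction is a pull-back as stated, for some complex $\cK^y_w$ whose
cohomology sheaves are constant on each $O^I_z$.

Let $\mathbb{C}^*$ act diagonally on $X\times X$ through a central
cocharacter of $G_I$ with positive weights on the Lie algebra of $N_I$.
Then $Y\times X_y$ is the attracting set of a component of the fixed locus.
This component is isomorphic to $Y\times Y$, and $1\times\pi_y$ is the limit
map. Hence
\begin{displaymath}
(1\times\pi_y)_!\big(\cK_w|_{Y\times X_y}\big)\cong\cK^y_w[-\ell(y)]
\end{displaymath}
is a hyperbolic localization of $\cK_w$. By \cite[Theorem~2]{Br}, the
hyperbolic localization of the intersection cohomology complex of a normal
variety, such as $\overline{O}_w$, is a direct sum of shifted intersection
cohomology complexes. The orbits $O^I_z$ are simply connected, so only the
$\cK^I_z$ can occur.

By (D2), the stalk of $\cK^y_w$ along $O^I_z$ has Poincar\'e polynomial
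$v^{\ell(zy)-\ell(y)}h_{zy,w}=v^{\ell(z)}h_{zy,w}$. Applying (D2) to $Y$,
we read off the class of $\cK^y_w$.
\end{proof}

\subsection{Characters of simple modules}\label{s5.3}

We call $\cF\in D(X)$ {\em split} if, for every $y\in{}^IW$, we have
$j_y^*\cF\cong\pi_y^*\cF_y[\ell(y)]$ for some semi-simple $\cF_y\in D(Y)$.
Direct summands of split complexes are split. For split $\cF$ set
\begin{displaymath}
\ch(\cF)=\sum_{y\in{}^IW}\langle\cF_y\rangle\otimes H_y\in\mathsf{N}.
\end{displaymath}

\begin{lemma}\label{lemch}
For every simple holonomic $\cV$ and every $w\in W$, the complex
$(i_*\cV)*\cK_w$ is split and has character $V\otimes\uH_w$.
\end{lemma}

\begin{proof}
Proper base change, the projection formula and Lemma~\ref{lemker} give
\begin{displaymath}
j_y^*\big((i_*\cV)*\cK_w\big)\cong
\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*\cV\otimes\cK_w|_{Y\times X_y}\big)
\cong\pi_y^*(\cV*\cK^y_w)[\ell(y)].
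\end{displaymath}
By Proposition~\ref{propgraph} for $Y$, the complex $\cV*\cK^y_w$ is
semi-simple with class $V\sum_zh_{zy,w}H_z$. Since $H_zH_y=H_{zy}$, summing
over $y$ gives $V\otimes\uH_w$.
\end{proof}

For simple holonomic $\cV$, let $\cI(y,\cV)$ be the intermediate extension
of $\pi_y^*\cV[\ell(y)]$ from $X_y$ to $X$. It is a simple module.

\begin{proposition}\label{propic}
Each $\cI(y,\cV)$ is split. Its character is the unique bar invariant
element of the form given in Theorem~\ref{thmkl}\eqref{thmkl.1}.
\end{proposition}

\begin{proof}
We start with uniqueness. The element $\overline{V\otimes H_y}$ equals
$V\otimes H_y$ plus a combination of the $V'\otimes H_x$ with $x<y$.
Suppose that a nonzero bar invariant element of $\mathsf{N}$ has all its
coefficients in $v\mathbb{Z}[v]$. Its coefficients at a maximal $y$ which
occurs are then bar invariant, and hence zero. So there is no such element,
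and uniqueness follows.

Next, let $\cM$ be any simple split module, and let $x$ be maximal with
$j_x^*\cM\neq0$. Then $X_x$ is open in a closed union of orbits which
supports $\cM$. Therefore $j_x^*\cM$ is a simple module and $\cM$ is its
intermediate extension. Thus $\cM\cong\cI(x,\cV')$ for some simple $\cV'$.
The $*$-restrictions of an intermediate extension to the boundary lie in
strictly negative degrees. Hence
\begin{equation}\label{eq5}
\ch(\cM)\in V'\otimes H_x+\sum_{x'<x}\sum_{V''}
v\,\mathbb{Z}_{\geq0}[v]\;V''\otimes H_{x'}.
\end{equation}

We now use induction on $y$. The complex $\cF=(i_*\cV)*\cK_y$ is
semi-simple by Proposition~\ref{propgraph} and split by Lemma~\ref{lemch}.
Its character $V\otimes\uH_y$ equals $V\otimes H_y$ plus terms with $x<y$.
By the previous paragraph, we therefore have in $\mathsf{M}(X)$
\begin{displaymath}
\langle\cF\rangle=\langle\cI(y,\cV)\rangle+
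\sum_{x<y}\sum_{\cV'}m_{x,\cV'}\langle\cI(x,\cV')\rangle,
\qquad m_{x,\cV'}\in\mathbb{Z}_{\geq0}[v,v^{-1}].
\end{displaymath}
In particular, $\cI(y,\cV)$ is split. The element
$\langle\cF\rangle=\langle i_*\cV\rangle\uH_y$ is bar invariant by
Proposition~\ref{propgraph}, so all $m_{x,\cV'}$ are bar invariant.
By induction, it follows that
\begin{displaymath}
\ch(\cI(y,\cV))=V\otimes\uH_y-
\sum_{x<y}\sum_{\cV'}m_{x,\cV'}\ch(\cI(x,\cV'))
\end{displaymath}
is bar invariant. It has the required form by \eqref{eq5}.
\end{proof}

Proposition~\ref{propic} and \eqref{eq5} prove
Theorem~\ref{thmkl}\eqref{thmkl.1}, with $C_{y,V}=\ch(\cI(y,\cV))$.

\subsection{Comparison with generalized Verma modules}\label{s5.4}

\begin{lemma}\label{lemverma}
Let $V\in\mathcal{C}_e$ be simple and holonomic.
\begin{enumerate}[$($a$)$]
\item\label{lemverma.1} We have $\Gamma(X,i_*\cV)\cong\Delta(e,V)$.
\item\label{lemverma.2} If $s\in S$ and $y,ys\in{}^IW$, then
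$\theta_s\Delta(y,V)$ has a filtration with subquotients $\Delta(y,V)$ and
$\Delta(ys,V)$.
\item\label{lemverma.3} Each $\Delta(y,V)$ is holonomic, and
$[\Delta(y,V)]=[i_*\cV]\,H_y$ in $K(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal bundle of $Y$ in $X$ is $(\fg/\fp)\otimes\mathcal{O}_Y$. Filter
$i_*\cV$ by the order of normal derivatives. The associated graded sheaf is
$\mathrm{Sym}(\fg/\fp)\otimes\det(\fg/\fp)\otimes\cV$. As $\cV$ has no
higher cohomology, the associated graded space of $\Gamma(X,i_*\cV)$ is
$\mathrm{Sym}(\fg/\fp)\otimes V$, and $\fg/\fp$ acts on it by
multiplication. The lowest term of the filtration is the $\fp$-module $V$.
The nilradical of $\fp$ kills it, since the center of $\fl$ acts on $V$ by
scalars. By the PBW theorem, the induced map
$\Delta(e,V)\to\Gamma(X,i_*\cV)$ is bijective. This proves
\eqref{lemverma.1}.

The functor $\theta_s$ is a composition of functors of two kinds: tensoring
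with a finite dimensional $\fg$-module, and projecting onto a generalized
central character. The center of $U(\fg)$ acts on $\Delta(N)$ through the
center of $U$. Together with the tensor identity, this shows that, for
$N\in\mathcal{C}_y$, the module $\theta_s\Delta(N)$ has a finite filtration
with subquotients $\Delta(\vartheta_kN)$. Here the $\vartheta_k$ are
indecomposable projective functors for $\fl$ which do not depend on $N$.
By \cite{BG}, a projective functor is determined by its action on the
classes of Verma modules. The sum of the $\vartheta_k$ sends
$[M_{\fl}(zy\cdot\omega)]$, for $z\in W_I$, to
$[M_{\fl}(zy\cdot\omega)]+[M_{\fl}(zys\cdot\omega)]$. So it is the sum of
the identity functor and the translation
$\mathcal{C}_y\to\mathcal{C}_{ys}$. This gives \eqref{lemverma.2}.

On $K(X)$ we have $v=-1$, so $H_s=\uH_s+1$ acts as $[\theta_s]-1$ by (D3).
Every initial subword of a reduced expression of $y\in{}^IW$ represents an
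element of ${}^IW$. Claim \eqref{lemverma.3} now follows from
\eqref{lemverma.1}, \eqref{lemverma.2} and (D3) by induction on $\ell(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmkl}\eqref{thmkl.2}]
Let $\kappa:\mathsf{N}\to K(X)$ be the $\mathbb{Z}[v,v^{-1}]$-linear map
which sends $V\otimes H_y$ to the class of $j_{y!}\pi_y^*\cV[\ell(y)]$.
Every $\cF\in D(X)$ satisfies $[\cF]=\sum_y[j_{y!}j_y^*\cF]$. For split
$\cF$ this reads $[\cF]=\kappa(\ch(\cF))$. By Lemma~\ref{lemch}, we get
$\kappa(V\otimes\uH_w)=[i_*\cV]\,\uH_w$ for all $w\in W$. By linearity and
Lemma~\ref{lemverma}\eqref{lemverma.3}, it follows that
\begin{displaymath}
\kappa(V\otimes H_y)=[i_*\cV]\,H_y=[\Delta(y,V)].
\end{displaymath}
Applying $\kappa$ to $C_{y,V}=\ch(\cI(y,\cV))$, we obtain
\begin{equation}\label{eq6}
[\cI(y,\cV)]=[\Delta(y,V)]+\sum_{x<y}\sum_{V'}n^{x,V'}_{y,V}(-1)\,
[\Delta(x,V')].
\end{equation}

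It remains to check that $\Gamma(X,\cI(y,\cV))\cong L(y,V)$. We use
induction on $y$. Inverting \eqref{eq6} shows that the composition factors
of $\Delta(y,V)$ are $\Gamma(X,\cI(y,\cV))$ and some
$\Gamma(X,\cI(x,\cV'))$ with $x<y$. By induction, the latter are the
modules $L(x,V')$, and none of these is isomorphic to $L(y,V)$. As $L(y,V)$
is a composition factor of $\Delta(y,V)$, it must be the former.
\end{proof}

\section{Examples}\label{s6}

\subsection{Levi subalgebras of semi-simple rank one}\label{s6.1}

Let $I=\{s\}$. Simple $\mathcal{D}$-modules on $Y=\mathbb{P}^1$ are
holonomic, so Theorem~\ref{thmkl} applies to every simple module in
$\mathcal{C}_e$. Let $T$ be the one-dimensional module in $\mathcal{C}_e$,
and let $V\not\cong T$ be simple. Then $V\uH_s=mT$, where
$m=[\theta_sV:T]$. Hence
\begin{displaymath}
V\otimes\uH_y=\sum_{x\in{}^IW}
\big((h_{x,y}-vh_{sx,y})\,V+m\,h_{sx,y}\,T\big)\otimes H_x.
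\end{displaymath}
This element already has the form required for $C_{y,V}$. We obtain
\begin{displaymath}
[L(y,V)]=\sum_{x\in{}^IW}\Big((h_{x,y}+h_{sx,y})(-1)\,[\Delta(x,V)]
+m\,h_{sx,y}(-1)\,[\Delta(x,T)]\Big).
\end{displaymath}
So the whole composition series depends on $V$ only through the number $m$.

\subsection{The $W$-graph is necessary}\label{s6.2}

Let $I$ be arbitrary, and assume that $r\in S\setminus I$ and $s\in I$ do
not commute. Then $r,rs\in{}^IW$, and we have $\uH_r=H_r+v$ and
$\uH_{rs}=H_{rs}+vH_r+v\uH_s$. Let $V$ be simple and holonomic with
$\theta_sV\neq0$, and write $V\uH_s=\sum_{V'}m_{V'}V'$ as in \eqref{eq4}.
Then $C_{r,V}=V\otimes\uH_r$ and $C_{rs,V}=V\otimes\uH_{rs}$.
Theorem~\ref{thmkl} gives
\begin{equation}\label{eq7}
[\Delta(rs,V)]=[L(rs,V)]+[L(r,V)]+[L(e,V)]+\sum_{V'}m_{V'}[L(e,V')].
\end{equation}
Thus the edges of the $W$-graph which describe the action of $\uH_s$ on $V$
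can be read off from a single generalized Verma module.

\subsection{Type $B_2$}\label{s6.3}

Let $W$ be of type $B_3$ with $S=\{r,s,t\}$, where $rs$ has order $3$ and
$st$ has order $4$, and let $I=\{s,t\}$. Set
$V(z)=L_{\fl}(z\cdot\omega)$ for $z\in W_I$. The Hecke action on these
modules is the right regular action on the elements $\uH_z$. The modules
$V(t)$ and $V(st)$ have the same annihilator, since $t$ and $st$ lie in the
same left cell. However,
\begin{displaymath}
V(t)\,\uH_s=V(ts)\quad\text{ and }\quad V(st)\,\uH_s=V(sts)+V(s).
\end{displaymath}
All five modules are indexed by elements of one two-sided cell, so none of
them is small. By \eqref{eq7}, the modules $\Delta(rs,V(t))$ and
$\Delta(rs,V(st))$ have length $4$ and $5$, respectively, and all their
composition factors belong to the rough structure. Hence the annihilator of
$V$ does not determine even the rough length of $\Delta(V)$, in contrast
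with Corollary~\ref{corsimple}.

\subsection{Connection with cells}\label{s6.4}

We close with a remark which is not used in the proofs. Let the central
character be regular and integral. Modulo small bimodules, the tensor
products of the bimodules $\cB_\mu$ of dimension $\delta$ are described by
Lusztig's asymptotic ring of $W_I$, see \cite{BFO,LO}. The second factors in
Theorem~\ref{thmrough} record the action of this ring on $V$. In type $A$
all cells are strongly regular in the sense of \cite{MM}, and these
bimodules are invertible modulo small ones. Each relevant
$\cB_\mu\otimes_UV$ then has exactly one simple subquotient which is not
small, and one recovers the rough multiplicities found in \cite{MS}. In
other types, the second factors take the place of the uniqueness theorem of
\cite{MS,MM}.

\end{document}
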